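\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Hom}{\operatorname{Hom}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{The sharp spectral mapping theorem for the $S$-functional calculus of non-intrinsic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $S$-functional calculus defines $f(T)$ for every closed quaternionic operator $T$ with nonempty $S$-resolvent set and every function $f$ that is left slice hyperholomorphic on the extended $S$-spectrum of $T$. Its spectral mapping theorem, however, covers only intrinsic functions.

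We prove a spectral mapping theorem for arbitrary $f$. It consists of an inclusion at the boundary of the $S$-spectrum and, for M\"obius transforms of intrinsic functions, of a relation between two real points. We then prove the converse: if $f$ is not intrinsic, every pair of nonempty compact axially symmetric sets that obeys these two conditions occurs as the pair of spectra of $T$ and $f(T)$. The converse holds for all nonconstant functions on slice domains. On general domains it holds under a nondegeneracy assumption on a single component, which cannot be omitted. We also find the optimal upper bound for the $S$-spectrum of $f(T)$, without that assumption.
\end{abstract}

\section{Introduction}
Quaternionic operator theory has its origin in the work of Birkhoff and von Neumann \cite{BvN} on the foundations of quantum mechanics. Its modern form rests on the $S$-spectrum $\sigma_S(T)$, the set of quaternions $s$ for which $T^2-2\operatorname{Re}(s)T+|s|^2$ has no bounded inverse, and on the $S$-functional calculus for slice hyperholomorphic functions \cite{CSS}.

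Gantner \cite{G1} constructed this calculus for all closed operators with nonempty $S$-resolvent set and for functions whose domains may be disconnected. He proved the spectral mapping theorem
\begin{equation}\label{SMT}
\sigma_S(f(T))=f(\sigma_{SX}(T))\qquad\text{for intrinsic } f.
\end{equation}
Here $\sigma_{SX}(T)$ is $\sigma_S(T)$, with $\infty$ added if $T$ is unbounded. A function $f(x+Iy)=\alpha(x,y)+I\beta(x,y)$ is intrinsic if $\alpha$ and $\beta$ are real-valued; for a polynomial this means that all coefficients are real.

Later versions of \eqref{SMT} keep this assumption. They treat one-sided spaces \cite{G2}, Clifford operators \cite{CGKS} and essential spectra \cite{BD}. The intrinsic calculus is a complex Riesz--Dunford calculus, whereas for other functions $f(T)$ also involves the left multiplication of the space \cite{G2,BB,HSX}. Simple examples show that \eqref{SMT} then fails \cite[Remark 3.12]{BB}. The continuous calculus of \cite{GMP} admits non-intrinsic functions, but it concerns normal operators and a left multiplication adapted to the operator. To our knowledge, it has not been determined what $\sigma_{SX}(T)$ says about $\sigma_S(f(T))$ in general.

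This is the question that we address. Put $K=\sigma_{SX}(T)$, let $N_f$ be the set of points at which $\alpha$ and $\beta$ are real, and let $\partial_*K=\partial K\cup(K\cap\{\infty\})$. We show in Theorem \ref{Nec} that
\[
f(\partial_*K\cap N_f)\subset\sigma_S(f(T))
\]
for every $f$. We also find a second relation, which involves two real points and applies only to M\"obius transforms of intrinsic functions. Our main result, Theorem \ref{Main}, says that for non-intrinsic functions these two conditions are also sufficient. Together with \eqref{SMT}, it lists all possible pairs $(K,L)=(\sigma_{SX}(T),\sigma_S(f(T)))$. For instance, for bounded operators and a fixed imaginary unit $I$:
\begin{itemize}
\item for $f(s)=s+I$, every pair of nonempty compact axially symmetric sets occurs;
\item for $f(s)=sI$, the only restriction is that $0\in K$ if and only if $0\in L$;
\item for $f(s)=s^2+sI$, the only restriction is that $0\in\partial K$ implies $0\in L$.
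\end{itemize}

On slice domains the list is complete for every function. On general domains it is complete unless $f$ is degenerate on every component, as a locally constant function is. For such functions further relations can occur, and we do not classify them. We do determine, for all functions, the union of the possible sets $L$ (Theorem \ref{Upper}). It follows that $\sigma_{SX}(T)$ determines $\sigma_S(f(T))$ only if $f$ is intrinsic or constant. We work with quaternionic operators and left slice hyperholomorphic functions throughout.

The proof translates the problem into one on linear operator pencils. It uses the spectrum assignment theorem of Eckstein and Takahashi \cite{Eck,Tak}, see also \cite{GRS}, and decomposition theorems of Fong--Sourour \cite{FS} and Pearcy--Topping \cite{PT}. The companion matrices in Section \ref{MobSec} are modelled on Levelt's description of hypergeometric groups, see \cite{BH}.

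\section{Preliminary results}
Let $\Sp$ be the sphere of imaginary units in $\H$ and let $\C_I=\R+I\R$ for $I\in\Sp$. A hat denotes the one-point compactification. For $z=x+iy$ put $[z]=x+\Sp y$, and put $[\infty]=\{\infty\}$. Taking unions of these spheres identifies the conjugation invariant subsets of $\hat\C$ with the axially symmetric subsets of $\hat\H$. This identification respects interiors and boundaries, and we use the letters $K$ and $L$ for both versions of a set.

Throughout, $K\subsetneq\hat\H$ and $L\subset\H$ are nonempty, compact and axially symmetric. The function $f$ is left slice hyperholomorphic on an axially symmetric open set $U\supset K$, every component of which meets $K$. We write $D\subset\hat\C$ for the set that corresponds to $U$. After removing a sphere from $U\setminus K$, we can fix $z_*\in\C\setminus D$. We put $\zeta(z)=(z-z_*)^{-1}$.

\subsection{Slice hyperholomorphic functions}
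We have $f(x+Iy)=\alpha(x,y)+I\beta(x,y)$, where the stem function $F=\alpha+i\beta:D\to\H\otimes_\R\C$ is holomorphic, $\alpha$ is even in $y$ and $\beta$ is odd in $y$. We identify $\H\otimes_\R\C$ with the algebra $\M$ of complex $2\times2$ matrices, whose matrix units we call $e_{jk}$. The quaternions become the matrices $\left(\begin{smallmatrix}u&v\\-\bar v&\bar u\end{smallmatrix}\right)$, and one unit $I$, which we may choose, becomes $\diag(i,-i)$. Then
\begin{equation}\label{Sym}
F_{22}(\bar z)=\overline{F_{11}(z)},\qquad F_{21}(\bar z)=-\overline{F_{12}(z)}.
\end{equation}
The function $F$ is diagonal if and only if $f(U\cap\C_I)\subset\C_I$. In this case $F=\diag(f_1,f_2)$, where $f_1$ is the restriction of $f$ to $\C_I\cong\C$ and $f_2(z)=\overline{f_1(\bar z)}$.

For $a\in\H$ we have $\det(F-a)=|\alpha-a|^2-|\beta|^2+2i\langle\alpha-a,\beta\rangle$. Hence
\begin{equation}\label{Value}
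a\in f([z])\iff\det(F(z)-a)=0.
\end{equation}
We call $z$ a \emph{scalar point} if $F(z)\in\C$. The scalar points are the common zeros of
\[
g_1=F_{22}-F_{11},\qquad g_2=F_{12},\qquad g_3=F_{21},
\]
and $N_f$ is the union of their spheres. At a scalar point, $f([z])=[F(z)]$. The function $f$ is intrinsic if and only if all points are scalar. Finally, we put
\[
G_\lambda=F-\lambda\quad(\lambda\in\C),\qquad G_\infty=1.
\]

\subsection{The $S$-functional calculus}
Let $T$ be a closed right linear operator on a two-sided quaternionic Banach space $V$ with $\sigma_{SX}(T)=K$. Thus $\infty\in K$ if and only if $T\notin\B(V)$. The real algebra $\B(V)$ contains $\H$ through the left multiplication, so its complexification $\mathfrak B$ contains $\M$. The $S$-spectrum of a bounded operator corresponds to its spectrum in $\mathfrak B$.

We use the following results of \cite[Corollary 3.9, Theorem 4.2, Lemma 4.4, Theorem 5.2]{G1}. The map $f\mapsto f(T)$ is right linear. On intrinsic functions it is a unital homomorphism, which is compatible with real polynomials and satisfies \eqref{SMT}. If an intrinsic function $h$ vanishes at infinity, then $h(T)$ maps $V$ into the domain of $T$.

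Let $\hol(K)$ be the algebra of germs of holomorphic functions on $K\subset\hat\C$. Complexification gives a homomorphism $h\mapsto h(T)$ from $\hol(K)$ to $\mathfrak B$. Applying \eqref{SMT} to $h(z)\overline{h(\bar z)}$, we see that $h(T)$ is invertible if and only if $h$ has no zero on $K$. For $G\in\hol(K)\otimes\M$ put $G(T)=\sum G_{jk}(T)e_{jk}$. Then
\[
F(T)=f(T),\qquad (hGb)(T)=h(T)G(T)b\quad\text{for } h\in\hol(K),\ b\in\M.
\]

\section{The spectral mapping theorem for non-intrinsic functions}
\begin{definition}
The function $f$ is of \emph{M\"obius type} if there are $I\in\Sp$ and a M\"obius transformation $m$ of $\hat\C_I$ such that $f(U\cap\C_I)\subset\C_I$ and $\overline{f(\bar z)}=m(f(z))$ on $U\cap\C_I$. It is \emph{degenerate} on a component of $U$ if there is a value that it attains on every sphere in that component.
\end{definition}

The first condition says that $f_2=m\circ f_1$. On a slice domain it means that $f$ maps the real points into a circle or line in some plane $\C_I$. A degenerate function is constant on the component or has a wing in the sense of \cite{GP}. On a component that meets $\R$, only constants are degenerate.

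\begin{theorem}[Spectral Mapping Theorem]\label{Nec}
Let $T$ be a closed operator with $\sigma_{SX}(T)=K$ and put $L=\sigma_S(f(T))$. Then the following hold.
\begin{enumerate}[(A)]
\item $f(\partial_*K\cap N_f)\subset L$.
\item Suppose that $f$ is of M\"obius type and that $m$ has exactly two fixed points $p,q$, both in $\hat\R$, labelled in either order.
\begin{enumerate}[(B1)]
\item If $p,q\notin f(K)$, then $p\in L$ if and only if $q\in L$.
\item If $p\in f(K)$ and $q\notin f(K)$, then $p\in L$ or $q$ is an interior point of $L$.
\end{enumerate}
\end{enumerate}
\end{theorem}
\begin{proof}
The element $R=\zeta(T)$ of $\mathfrak B$ has spectrum $\zeta(K)$. Let $z\in\partial_*K$ be a scalar point and $\lambda=F(z)$. Then $F-\lambda=(\zeta-\zeta(z))G$ with $G\in\hol(K)\otimes\M$. If $\lambda\notin L$, it follows that $R-\zeta(z)$ has a right inverse. This is impossible at a boundary point of the spectrum. If $z=\infty$, then $R$ has a right inverse, and so does its product with its conjugate. This product is an operator in $\B(V)$ whose range lies in the domain of $T$. Hence $T\in\B(V)$, which contradicts $\infty\in K$. This proves (A).

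In (B), there is $\varkappa\ne0$ with $(f_2-p)(f_1-q)=\varkappa(f_1-p)(f_2-q)$, where factors containing $\infty$ are read as $1$. With the same convention, put $u=f_1-p$ and $v=f_1-q$. Then $vG_p=uG_q\diag(1,\varkappa)$, so
\[
v(T)G_p(T)=u(T)G_q(T)\diag(1,\varkappa).
\]
Since $f_1(z)=p$ if and only if $f_2(z)=p$, \eqref{Value} shows that $u(T)$ is invertible if and only if $p\notin f(K)$. The same holds for $v$ and $q$. This gives (B1).

In (B2), assume $p\notin L$. Then $u(T)G_q(T)$ is invertible and $u(T)$ is not. So $G_q(T)$ is left invertible but not invertible. In particular $q\neq\infty$. Such elements form an open subset of $\mathfrak B$, so $q$ is an interior point of $L$.
\end{proof}

\begin{theorem}\label{Main}
Let $f$ be non-intrinsic, and assume that at least one of the following holds:
\begin{enumerate}[(i)]
\item $f$ is nondegenerate on some component of $U$;
\item $L$ meets $f(K\cap N_f)$.
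\end{enumerate}
Then there is a closed operator $T$ with $\sigma_{SX}(T)=K$ and $\sigma_S(f(T))=L$ if and only if (A) and (B) hold. The operator can be chosen on a separable Hilbert space.
\end{theorem}

By (ii), condition (A) is the only restriction whenever its left-hand side is nonempty. This covers, for instance, all non-intrinsic functions with $f(\infty)=0$ when $\infty\in K$. The next two sections prove the sufficiency in Theorem \ref{Main}.

\section{Linear pencils and model operators}
From now on we use $\zeta(z)$ as the complex variable and call it $z$ again. Thus $K\subset D\subset\C$, the former point $\infty$ is $0$, and $\partial_*K=\partial K\cup(K\cap\{0\})$. The conjugation in \eqref{Sym} is transported accordingly. The variable $\lambda$ and the set $L$ are unchanged. Hilbert spaces are complex and separable, $\hil=\ell^2$, and $\mathsf s$ is the unilateral shift of infinite multiplicity.

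\subsection{Reduction to linear pencils}
For a pencil $P(\lambda)=P_0-\lambda P_1$ of bounded operators, put $P(\infty)=P_1$. Its \emph{spectrum} is the set of $\lambda\in\hat\C$ at which $P(\lambda)$ is not invertible.

\begin{definition}
An operator $R\in\B(E)$ is \emph{admissible} if $\sigma(R)\subset K$ and $R$ is similar to a finite direct sum of operators of two kinds: injective operators, and finite block triangular matrices whose diagonal entries are diagonal operators.

A \emph{system} $(R,\iota)$ consists of an admissible operator $R$ on a Hilbert space $E$ and of a bounded map $\iota:X\to E$. Here $X=\C^2\otimes X'$ is a Hilbert space on which $\M$ acts through the first factor. We put
\[
\iota\cdot G=\sum_{j,k}G_{jk}(R)\,\iota\,e_{jk},\qquad G\in\hol(K)\otimes\M.
\]
The spectrum of the system is the spectrum of the pencil $\iota\cdot G_\lambda$.
\end{definition}

Note that $(\iota\cdot G)\cdot G'=\iota\cdot(GG')$. If $R$ is a finite matrix with spectrum in $K$, then $R\otimes1$ is admissible.

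\begin{lemma}\label{Reduce}
Let $(R,\iota)$ be a system with $\sigma(R)=K$ whose spectrum $\Lambda$ does not contain $\infty$. Then there is a closed operator $T$ on a separable two-sided quaternionic Hilbert space with $\sigma_{SX}(T)=K$ and $\sigma_S(f(T))=\bigcup_{\lambda\in\Lambda}[\lambda]$.
\end{lemma}
\begin{proof}
Since $\iota$ is invertible, we may identify $E$ with $X$. Then $F(R)=\sum F_{jk}(R)e_{jk}$ has spectrum $\Lambda$.

We first make $R$ injective. Let $\Pi$ be the projection onto the triangular summands along the others, and let $\mathcal V$ be the Volterra operator on $L^2(0,1)$. Put $\tilde R=R\otimes1+\Pi\otimes\mathcal V$. This operator is injective, because $\nu+\mathcal V$ is injective for every $\nu\in\C$. The commutant of $1\otimes\mathcal V$ is an inverse-closed Banach algebra that contains $\tilde R$, $R\otimes1$ and $\M\otimes 1$. In it, $1\otimes\mathcal V$ is central and quasinilpotent, so it lies in the radical. Modulo the radical we have $\tilde R=R\otimes1$ and therefore $F(\tilde R)=F(R)\otimes1$. Hence $\sigma(\tilde R)=K$ and $\sigma(F(\tilde R))=\Lambda$.

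The operator $T_0=z_*+\tilde R^{-1}$ is closed on $\tilde E=E\otimes L^2(0,1)$. Let $V=\tilde E\otimes_\R\H$, with left multiplication by $\H\subset\M$ on the first factor and right multiplication on the second. Put $T=T_0\otimes1$. Then $\sigma_{SX}(T)=K$. For an intrinsic function with stem function $h$, written in the new variable, the $S$-functional calculus of $T$ gives $h(\tilde R)\otimes1$. Indeed, this is true for real rational functions and follows in general from Runge's theorem. By right linearity, $f(T)=F(\tilde R)\otimes1$.
\end{proof}

The next lemma is the spectrum assignment theorem of \cite{Eck,Tak}. We include a proof of the form that we need.

\begin{lemma}\label{Assign}
Let $P(\lambda):X\to E$ be a pencil that is onto for every $\lambda\in\hat\C$, where $\dim E=\infty$. For every nonempty compact $\Lambda\subset\C$, the restriction of $P$ to a suitable closed subspace of $X$ has spectrum $\Lambda$.
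\end{lemma}
\begin{proof}
We may assume $X=E\oplus X_1$ and $P(\lambda)=(a-\lambda,B)$. It suffices to find $\Phi$ with $\sigma(a+B\Phi)=\Lambda$ and to take its graph.

Some row $(B,aB,\dots,a^{k-1}B)$ is onto. Otherwise the bounded sequences $(x_n)$ with $B^*a^{*j}x_n\to0$ for all $j$ form a nonzero closed $a^*$-invariant subspace of $\ell^\infty(E)/c_0(E)$. An approximate eigenvalue of $a^*$ on this subspace gives a $\lambda$ for which $P(\lambda)^*$ is not bounded below.

Fix $\lambda_0\in\Lambda$. We show by induction on $k$ that $\sigma(a+B\Phi)\subset\{\lambda_0\}$ can be achieved in any dimension; for $k=0$ we have $E=0$. Surjectivity is an open condition. After restricting $B$ to a spectral subspace of $B^*B$, we may therefore assume that its range $E_1$ is closed. Write $a=(a_{ij})$ on $E_1\oplus E_1^\perp$. The pair $(a_{22},a_{21})$ satisfies the hypothesis with $k-1$, so $\sigma(a_{22}+a_{21}\Psi)\subset\{\lambda_0\}$ for some $\Psi$. If we use the graph of $\Psi$ as the complement of $E_1$, this operator becomes the lower right block of $a$.

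Now $B\Phi$ is an arbitrary operator into $E_1$, so the first block row of $a+B\Phi$ can be made $(Z,0)$ for any $Z$. The choice $Z=\lambda_0$ completes the induction. If $\dim E=\infty$, then $\dim E_1=\infty$, and we can instead take $Z$ normal with spectrum $\Lambda$.
\end{proof}

\subsection{A model operator}
\begin{lemma}\label{Model}
Let $f$ be non-intrinsic and assume (A). There is a system $(R_0,\iota_0)$, $\iota_0:X\to E_0$, with $\sigma(R_0)=K$, and a closed subspace $X_0\subset X$ of infinite codimension, such that the restriction of $\iota_0\cdot G_\lambda$ to $X_0$ has spectrum $L$.
\end{lemma}
\begin{proof}
Let $K^s$ be the part of $K$ in those components of $D$ on which all points are scalar. The set $K^n=K\setminus K^s$ is nonempty and contains finitely many scalar points. We construct $R_0=R_a\oplus R_b\oplus R_c$.

By (A), every scalar point $w\in K^n$ with $F(w)\notin L$ is a nonzero interior point of $K$. Choose disjoint closed discs of radius $r$ in $K^n\setminus\{0\}$ around these points, so small that $w$ is the only zero of some $g_j$ in its disc. Put $R_a=\bigoplus_w(w+r\mathsf s^*)$. This operator is invertible, and on each summand some $g_j(R_a)$ is onto.

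Let $K'$ be $K^n$ without the open discs. The ideal $(g_1,g_2,g_3)$ of $\hol(K')$ is generated by a polynomial $\omega=\prod_{j=1}^d(z-\nu_j)$, where $\nu_j\in K'$ and $F(\nu_j)\in L$. Let $N$ be a diagonal operator on $\hil$ with spectrum $K'$. Let $R_b$ be the bidiagonal matrix on $\hil^{d+1}$ with diagonal $(\nu_1,\dots,\nu_d,N)$ and with identities below the diagonal. Then $\sigma(R_b)=K'$, and the range of $\omega(R_b)$ is the last summand.

For $w$ in a countable dense subset of $K^s$, the maximum principle and the Hahn--Banach theorem give a probability measure $\mu_w$ on $\partial K^s$ with $\int h\,d\mu_w=h(w)$ for $h\in\hol(K^s)$. Let $H_w$ consist of those $g\in L^2(\mu_w)$ with $\int gh\,d\mu_w=0$ for all such $h$. Let $N_c$ be multiplication by $z$ on $\bigoplus L^2(\mu_w)$, and let $R_c$ be the operator it induces on $E_c=\bigoplus L^2(\mu_w)/H_w$. The spaces $H_w$ are invariant under $\hol(K^s)$, and the class of $1$ in $L^2(\mu_w)/H_w$ is an eigenvector for $w$. Hence $\sigma(R_c)=K^s$.

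If $0\in K^s$, we replace $R_c$ and $N_c$ by
\[
\begin{pmatrix}Q&C\\0&R_c\end{pmatrix}\qquad\text{and}\qquad\begin{pmatrix}Q&C\pi_c\\0&N_c\end{pmatrix}.
\]
Here $Q$ is the forward shift on $\ell^2(E_c)$ with weights $1/k$, $C$ is the inclusion of the first coordinate, and $\pi_c$ is the quotient map. In every case $R_c$ is now injective, has spectrum $K^s$, and is a quotient of an operator $N_c$ with spectrum in $K^s\cap\partial_*K$.

Thus $R_0$ is admissible and $\sigma(R_0)=K$. The invariant subspace $E_g=\sum_jg_j(R_0)E_0$ is closed and infinite-dimensional. By (A) and $F(\nu_j)\in L$, the operator induced by $F_{11}(R_0)$ on $E_0/E_g$ is a quotient of an operator $y'$ with $\sigma(y')\subset L$. Let $y=Z\oplus y'$, where $Z$ is normal on $\hil$ with spectrum $L$, and extend the quotient map by zero on $\hil$. Its kernel is infinite-dimensional. We can therefore identify the space of $y$ with $E_0$ in such a way that this map becomes the quotient map onto $E_0/E_g$. Then $y-F_{11}(R_0)$ maps into $E_g$, so
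\[
y=F_{11}(R_0)+g_1(R_0)\Phi_{22}+g_2(R_0)\Phi_{12}+g_3(R_0)\Phi_{21}
\]
with bounded operators $\Phi_{jk}$. Put $\Phi_{11}=1-\Phi_{22}$. Let $X=\M\otimes E_0$, with $\M$ acting by left multiplication, and put $\iota_0(e_{jk}\otimes x)=\Phi_{jk}x$. On $X_0=1\otimes E_0$ the pencil $\iota_0\cdot G_\lambda$ equals $y-\lambda$.
\end{proof}

\begin{corollary}\label{CaseII}
Theorem \ref{Main} holds under assumption (ii).
\end{corollary}
\begin{proof}
Choose a scalar point $z_0\in K$ with $\lambda_0=F(z_0)\in L$, and let $W:X\to X_0^\perp$ be the orthogonal projection. The system $\bigl(R_0\oplus z_0,\binom{\iota_0}{W}\bigr)$ has the pencil
\begin{equation}\label{Rows}
\begin{pmatrix}\iota_0\cdot G_\lambda\\(\lambda_0-\lambda)W\end{pmatrix}.
\end{equation}
It is not onto at $\lambda_0$. At any other point of $\hat\C$ it is invertible if and only if the restriction of $\iota_0\cdot G_\lambda$ to $X_0$ is. So its spectrum is $L$, and Lemma \ref{Reduce} applies.
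\end{proof}

\section{Operators with prescribed spectra}
In this section $f$ is non-intrinsic, (A), (B) and (i) hold, and (ii) fails. By Lemma \ref{Reduce} we must find a system with $\sigma(R)=K$ and with spectrum $L$.

By (A), $\partial K$ contains no scalar point. In the proof of Lemma \ref{Model} we therefore have
\begin{equation}\label{Simple}
R_0=R_a\oplus N,\qquad \sum_jg_j(R_0)E_0=E_0.
\end{equation}
In each of the finitely many components $D_i$ of $D$ we choose $z_i\in\partial K$. Let $D_1$ and its conjugate $D_1'$, which may equal $D_1$, belong to a component of $U$ on which $f$ is nondegenerate. Then
\begin{equation}\label{ND}
G_\lambda w\not\equiv0\ \text{ on } D_1\text{ and on } D_1',\qquad\lambda\in\hat\C,\ 0\ne w\in\C^2.
\end{equation}
Otherwise we could choose $a\in\H$ with $aw=\lambda w$, and \eqref{Value} would show that $f$ is degenerate there.

Let $A$ be the algebra of holomorphic germs at the points $z_i$ modulo those that vanish to order $n$ at each $z_i$. Let $\tau(a)$ be the sum over $i$ of the coefficients of $(z-z_i)^{n-1}$ in $a\in A$. The form $\tau(aa')$ is nondegenerate. We always take $n$ sufficiently large. By \eqref{ND} and compactness, $G_\lambda w\ne0$ in $A^2$ for all $\lambda\in\hat\C$ and $w\ne0$. Since decreasing sequences of finite-dimensional spaces stabilize, we also have the following principle.
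\begin{enumerate}
\item[(J)] If finitely many germs depend linearly on a parameter in a finite-dimensional space, then for large $n$ they vanish in $A$ only for those parameters for which they vanish identically.
\end{enumerate}

In the first two cases below we produce the lower row of \eqref{Rows} without using a scalar point. The third case needs a different construction.

\subsection{Functions with noncommuting values}
Assume that the values of $F$ on $D_1\cup D_1'$ do not all commute. We write $[F,b]=Fb-bF$.

\begin{lemma}\label{NoEigen}
Let $\mu\in\hat\C$, let $c:\M\to\C^2$ be linear, and let $\psi$ be a meromorphic $\C^2$-valued function on $D$. If $[F,b]\psi=G_\mu c(b)$ for all $b\in\M$, then $c=0$.
\end{lemma}
\begin{proof}
Suppose $c\ne0$. By \eqref{ND}, $\psi$ vanishes identically on neither $D_1$ nor $D_1'$.

Assume that $\det G_\mu\equiv0$ on one of these sets. At a generic point, $G_\mu$ has rank one. Multiplying the equation by a row $u\ne0$ with $uG_\mu=0$ gives $ubG_\mu\psi=0$ for all $b$, so $\psi$ spans $\ker G_\mu$. The equation then says $G_\mu(b\psi-c(b))=0$, that is,
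\[
\det(\psi,b\psi)=\det(\psi,c(b)).
\]
By \eqref{ND} there are three generic points at which $\psi$ has distinct directions. The three functionals of $b$ on the left are linearly independent, since a matrix can have any two of these directions, and not the third, as eigendirections. The three functionals on the right are linearly dependent. This is a contradiction.

Hence $G_\mu$ is invertible at generic points $z\in D_1\cup D_1'$, and there
\[
\ker c=\{b:[F(z),b]\psi(z)=0\}.
\]
If $\psi(z)$ is an eigenvector of $F(z)$, this space consists of the matrices that leave $\C\psi(z)$ invariant. Otherwise $b\mapsto[F(z),b]\psi(z)$ is onto and the space is $\C+\C F(z)$. So $\ker c$ is a proper subalgebra of $\M$ that contains all values of $F$ on $D_1\cup D_1'$. The corresponding values of $\alpha$ and $\beta$ then lie in a proper subalgebra of $\H$ and commute, contrary to our assumption.
\end{proof}

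\begin{lemma}\label{Aux}
There is a system $(R_1,\kappa)$, $\kappa:\C^2\otimes X_1\to E_1$, with $\dim X_1=\infty$ and the following properties.
\begin{enumerate}[(a)]
\item For every $\lambda\in\hat\C$, the operator $\kappa\cdot G_\lambda$ is bounded below and has infinite-dimensional cokernel.
\item The map $\M\otimes X_1\to\Hom(\C^2,E_1)$ that sends $b\otimes x$ to $w\mapsto(\kappa\cdot[F,b])(w\otimes x)$ is onto.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c,c'\in\Hom(\M,\C^2)$, write $c\to c'$ if there is $\psi\in A^2$ with
\[
[F,b]\psi=Fc(b)-c'(b)\quad\text{in } A^2\text{ for all } b\in\M.
\]
As the matrices $F(z_i)$ are not scalar, all $[F(z_i),b_*]$ are invertible for a generic $b_*$. Thus $\psi=[F,b_*]^{-1}(Fc(b_*)-c'(b_*))$. By (J), the equation also holds for the meromorphic function given by this formula. Lemma \ref{NoEigen} now shows that $0\to c$ and $c\to\mu c$ both force $c=0$. So the relation is the graph of a partially defined linear map without eigenvectors on a space of dimension $8$. The domains of its powers decrease strictly until they vanish, since a stable domain would be invariant. Consequently
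\begin{equation}\label{Chain}
c_0\to c_1\to\dots\to c_8\quad\text{implies}\quad c_0=\dots=c_8=0.
\end{equation}

Let $\Xi$ be the complex vector space of those $8\times2$ matrices $\xi$ over $A$ whose rows $\xi_0,\dots,\xi_7$ satisfy
\[
\sum_{j=0}^7\tau\bigl(\xi_j(Fw_j-w_{j+1})\bigr)=0\qquad\text{for all } w_0,\dots,w_8\in\C^2.
\]
The matrices $\xi[F,b]$ with $\xi\in\Xi$ and $b\in\M$ span $A^{8\times2}$. Indeed, suppose that the functional $\xi\mapsto\sum\tau(\xi_j\psi_j)$, with $\psi_j\in A^2$, annihilates them. Then $[F,b]\psi_j=Fc_j(b)-c_{j+1}(b)$ with vectors $c_j(b)$ that can be chosen linear in $b$. By \eqref{Chain} all $c_j$ vanish, and so do all $\psi_j$.

Equip $A^8$ with multiplication by $z$ and define $\kappa_0:\C^2\otimes\Xi\to A^8$ by $\kappa_0(w\otimes\xi)=\xi w$. Then $(\kappa_0\cdot G)(w\otimes\xi)=\xi Gw$, so $\kappa_0$ satisfies (b). Define functionals on $A^8$ by $Y_\lambda(a)=\sum\lambda^j\tau(a_j)$ and $Y_\infty(a)=\tau(a_7)$. The definition of $\Xi$ gives $Y_\lambda(\kappa_0\cdot G_\lambda)=0$ for all $\lambda\in\hat\C$.

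Let $(\eta_r)$ be a basis of $\Hom(\C^2\otimes\Xi,A^8)$. For each $\lambda$, the functionals $Y_\lambda(\eta_r\cdot G_\lambda)$ separate points. To see this, write a nonzero vector as $x=\sum w_k\otimes\xi^{(k)}$ with independent $\xi^{(k)}$ and $w_1\ne0$. For any $\xi'\in A^{8\times2}$ there is $\eta$ with $(\eta\cdot G_\lambda)x=\xi'G_\lambda w_1$. Since $G_\lambda w_1\ne0$, we can choose $\xi'$ so that $Y_\lambda$ does not vanish on this vector.

Choose isometries $s_r$ on $\hil$ with orthogonal ranges whose sum has infinite codimension. Put $X_1=\Xi\otimes\hil$, $E_1=A^8\otimes\hil$, $R_1=z\otimes1$ and
\[
\kappa=\kappa_0\otimes1+\varepsilon\sum_r\eta_r\otimes s_r.
\]
Property (b) persists for small $\varepsilon>0$. Moreover
\[
(Y_\lambda\otimes1)(\kappa\cdot G_\lambda)=\varepsilon\sum_rY_\lambda(\eta_r\cdot G_\lambda)\otimes s_r
\]
is bounded below and has infinite-dimensional cokernel. This gives (a).
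\end{proof}

We now construct the required system. Fix $\lambda_0\in L$. Lemma \ref{Assign}, applied to the adjoint of the pencil $\kappa\cdot G_\lambda$, gives an orthogonal projection $\Pi$ on $E_1$ such that $\Pi(\kappa\cdot G_\lambda)$ is an isomorphism onto $\Pi E_1$ for all $\lambda\ne\lambda_0$. By (a), $\ker\Pi$ is infinite-dimensional. With $X=\C^2\otimes X'$ and $X_0$ as in Lemma \ref{Model}, choose $W:X\to E_1$ with kernel $X_0$ and range $\ker\Pi$.

Let $(b_k)$ be a basis of $\M$. A bounded right inverse of the map in (b) gives operators $C_k:X'\to X_1$ with
\[
\sum_k(\kappa\cdot[F,b_k])(1\otimes C_k)=\lambda_0W-W\cdot F.
\]
Put $C=\sum b_k\otimes C_k$ and $\eta=W-\kappa C$. Then $\eta\cdot G_\lambda+(\kappa\cdot G_\lambda)C=(\lambda_0-\lambda)W$. After a constant column operation, the pencil of the system $\bigl(R_0\oplus R_1,\left(\begin{smallmatrix}\iota_0&0\\\eta&\kappa\end{smallmatrix}\right)\bigr)$ is therefore
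\[
\begin{pmatrix}\iota_0\cdot G_\lambda&0\\(\lambda_0-\lambda)W&\kappa\cdot G_\lambda\end{pmatrix}.
\]
At $\lambda_0$ it is not onto, by (a). At any other point we use $\Pi W=0$ and eliminate the invertible block $\Pi(\kappa\cdot G_\lambda)$. What remains is of the form \eqref{Rows}. Hence the spectrum is $L$.

\subsection{Functions with commuting values}
Assume now that the values of $F$ on $D_1\cup D_1'$ commute and that $f$ is not of M\"obius type. We choose $I$ so that $F=\diag(f_1,f_2)$ on $D_1\cup D_1'$. By \eqref{ND}, neither $f_1$ nor $f_2$ is constant on $D_1$. Write $F(z_1)=\diag(a_1,a_2)$, where $a_1\ne a_2$.

\begin{lemma}\label{Inj}
Let $b_0,b_1,b_2\in\M$ and $h_0,\dots,h_3\in A$ satisfy $(F-F(z_1))b_j=h_jF-h_{j+1}$ in $A\otimes\M$ for $j=0,1,2$. Then all $b_j$ vanish.
\end{lemma}
\begin{proof}
Since $F(z_i)$ is not scalar, each equation expresses $h_j$ and $h_{j+1}$ as germs that depend linearly on $b_j$. By (J) we may assume that the equations hold for germs. The off-diagonal entries near $z_1$ show that $b_j=\diag(u_j,v_j)$. On a component on which $F$ is diagonal, two consecutive equations give two expressions for $h_{j+1}(f_1-f_2)$. Equating them yields
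\begin{equation}\label{Bil}
(f_1-a_1)(u_jf_2-u_{j+1})=(f_2-a_2)(v_jf_1-v_{j+1}),\qquad j=0,1.
\end{equation}

Suppose that $F$ is diagonal on all of $D$. Then $1,f_1,f_2,f_1f_2$ are linearly independent. Indeed, a relation between them either says that $f$ is of M\"obius type, or it factorizes and makes $f_1$ or $f_2$ constant on $D_1$. Comparing coefficients in \eqref{Bil} gives $u_j=v_j$, $u_{j+1}=a_2v_j$ and $v_{j+1}=a_1u_j$ for $j=0,1$. As $a_1\neq a_2$, all $u_j$ and $v_j$ vanish.

Otherwise, by \eqref{Sym}, each of $F_{12}$ and $F_{21}$ is nonzero on some component. Where $F_{12}\not\equiv0$, the $(1,2)$ entries give $h_j=v_j$, and the $(2,2)$ entries then give $v_{j+1}=a_2v_j$ for $j=0,1$. Similarly $u_{j+1}=a_1u_j$. On $D_1$, equation \eqref{Bil} becomes
\[
a_1^ju_0(f_1-a_1)(f_2-a_1)=a_2^jv_0(f_2-a_2)(f_1-a_2),\qquad j=0,1.
\]
Hence $u_0=v_0=0$, and again all $b_j$ vanish.
\end{proof}

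Let $E_A$ be the quotient of the $A$-module $(A\otimes\M)^3$ by the triples $(h_jF-h_{j+1})_{j=0,1,2}$, equipped with multiplication by $z$. Let $\kappa_0:\M^3\to E_A$ be the natural map, where $\M$ acts on $\M^3$ from the left. Then $\kappa_0\cdot G$ sends $(b_j)$ to the class of $(Gb_j)$. By Lemma \ref{Inj}, $\kappa_0\cdot(F-F(z_1))$ is injective. On the other hand, $\kappa_0\cdot G_\lambda$ annihilates the triple $x(\lambda)=(1,\lambda,\lambda^2)$, where $x(\infty)=(0,0,1)$.

Put $E=(E_A\otimes\hil)\oplus E_0$ and $R=(z\otimes1)\oplus R_0$. Let $\pi_{ijk}:\hil\to E$, with $i=0,1,2$ and $j,k=1,2$, be the components of an isomorphism $\hil\to E^{12}$. On $\M^3\otimes\hil$ define
\[
\iota=\kappa_0\otimes1+\varepsilon\eta,\qquad\eta\bigl((b_0,b_1,b_2)\otimes v\bigr)=\sum_{i,j,k}(b_i)_{jk}\pi_{ijk}v.
\]
For small $\varepsilon>0$ the operator $\iota\cdot(F-F(z_1))$ is bounded below. Moreover,
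\[
(\iota\cdot G_\lambda)(x(\lambda)\otimes v)=\varepsilon\sum_{i,j,k}x_i(\lambda)(G_\lambda)_{jk}(R)\pi_{ijk}v.
\]
We have $\sum g_j(R)E=E$ by \eqref{Simple} and the choice of the $z_i$. So $\iota\cdot G_\lambda$ is onto for every $\lambda\in\hat\C$. By Lemma \ref{Assign}, its restriction to some closed subspace has spectrum $L$.

Let $W$ be the orthogonal projection onto the complement of this subspace, and let $\lambda_0\in L$. Choose a bounded operator $C$ from $E$ to the range of $W$ with
\[
C\bigl(\iota\cdot(F-F(z_1))\bigr)=W(\lambda_0-F(z_1)).
\]
Then $(W-C\iota)(F(z_1)-\lambda)+C(\iota\cdot G_\lambda)=(\lambda_0-\lambda)W$. Thus a constant row operation brings the pencil of the system $\bigl(R\oplus z_1,\binom{\iota}{W-C\iota}\bigr)$ into the form \eqref{Rows}, with $\iota$ in place of $\iota_0$. Its spectrum is $L$.

\subsection{Functions of M\"obius type}\label{MobSec}
Finally, let $F=\diag(f_1,f_2)$ and $f_2=m\circ f_1$, where $m(x)=(m_1x+m_2)/(m_3x+m_4)$ is not the identity. The fixed points $p,q$ of $m$, which may coincide, are the zeros in $\hat\C$ of the quadratic
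\[
\theta(\lambda)=m_1\lambda+m_2-\lambda(m_3\lambda+m_4),
\]
where a drop in degree counts as a zero at $\infty$. By \eqref{Sym}, $m(\overline{m(x)})=\bar x$ on the range of $f_1$, hence everywhere. So $p$ and $q$ are conjugate or both lie in $\hat\R$.

The scalar points are the points at which $f_1$ takes the value $p$ or $q$. We call a fixed point \emph{attained} if it lies in $f_1(K)$. By \eqref{Value}, a fixed point in $\hat\R$ is attained if and only if it lies in $f(K)$. Since (ii) fails, an attained fixed point is not in $L$.

\medskip\noindent\emph{Step 1: a companion operator.}
Put $a_0=f_1(R_0)$ and $a_1=f_1(z_1)$. Let $R$ be the direct sum of $R_0$ and of multiplication by $z$ on $\bigl(\hol(\{z_1\})/(f_1-a_1)^{15}\bigr)\otimes\hil$. Since $f_1$ is not constant near $z_1$, we have, up to similarity,
\[
a:=f_1(R)=a_0\oplus(a_1+J)\quad\text{on } E=E_0\oplus E_0^{15},\qquad J(y_0,\dots,y_{14})=(y_1,\dots,y_{14},0).
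\]
Let $H=E_0^2$ and define $\varphi:E\to H$ by $\varphi(x,y)=(x+y_7,y_0)$. Then
\[
\varphi(a-a_1)^k(x,y)=\bigl((a_0-a_1)^kx+y_{7+k},\,y_k\bigr),\qquad 0\le k\le7,
\]
so $(\varphi a^k)_{k=0}^7:E\to H^8$ is invertible. Hence there are $\Delta_k\in\B(H)$ with $\Delta_8=1$ and $\sum_{k=0}^8\Delta_k\varphi a^k=0$. Put
\[
\Delta(\lambda)=\sum_{k=0}^8\Delta_k\lambda^k,\qquad Y(\lambda)=\sum_{k=1}^8\sum_{j=0}^{k-1}\lambda^j\Delta_k\varphi a^{k-1-j},
\]
and $\Delta(\infty)=1$, $Y(\infty)=\varphi$. Then
\begin{equation}\label{Comp}
Y(\lambda)(\lambda-a)=\Delta(\lambda)\varphi.
\end{equation}
The map $x\mapsto Y(\cdot)x$ identifies $E$ with the $H$-valued polynomials of degree at most $7$, and $\ker\varphi$ with those of degree at most $6$. By \eqref{Comp}, $a$ acts on $\ker\varphi$ as multiplication by the variable. So $Y(\lambda)$ is onto, and $a-\lambda$ maps $\ker\varphi$ bijectively onto $\ker Y(\lambda)$.

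Let $p$ be a finite fixed point. By \eqref{Simple}, $a-p$ is onto, and its kernel lies in those summands $w+r\mathsf s^*$ of $R_a$ for which $f_1(w)=p$. By \eqref{Comp} and the description of $\ker Y(p)$, the operator $\Delta(p)$ is onto and has kernel $\varphi(\ker(a-p))=\ker(a_0-p)\oplus0$. Thus $\Delta(p)$ is invertible if $p$ is not attained, and it has infinite-dimensional kernel if $p$ is attained. If $p\ne q$, the kernels of $\Delta(p)$ and $\Delta(q)$ are orthogonal.

\medskip\noindent\emph{Step 2: reduction to interpolation.}
For $\eta:H\to E$ consider the system $(R,\iota)$ with $\iota=(\iota_1,\iota_2):H^2\to E$. Here $\iota_1$ is an isomorphism onto $\ker\varphi$ and $\iota_2=(m_3a+m_4)\eta$. Its pencil is
\[
\bigl((a-\lambda)\iota_1,\ (m_1a+m_2-\lambda(m_3a+m_4))\eta\bigr).
\]
By Step 1 it is invertible exactly where the polynomial
\[
P_\eta(\lambda):=Y(\lambda)\bigl(m_1a+m_2-\lambda(m_3a+m_4)\bigr)\eta=(m_3\lambda-m_1)\Delta(\lambda)\varphi\eta+\theta(\lambda)Y(\lambda)\eta
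\]
is invertible. This polynomial has degree at most $8$, and its value at $\infty$ means the coefficient of $\lambda^8$.

The operator $W=\varphi\eta\in\B(H)$ can be prescribed. At a fixed point $p$, finite or not, $P_\eta(p)$ is a nonzero multiple of $\Delta(p)W$. Changing $\eta$ by operators into $\ker\varphi$ adds to $P_\eta$ the product of $\theta$ with an arbitrary operator polynomial of degree at most $6$. It therefore suffices to find $\eta$ and a polynomial $P$ of degree at most $8$ with spectrum $L$ that agrees with $P_\eta$ at $p$ and $q$. If $p=q$, the first derivatives must agree as well.

If $p,q\in L$, take $\eta=0$ and $P(\lambda)=\theta(\lambda)(\lambda-\lambda_0)^5(\lambda-Z)$, where $\lambda_0\in L$ and $\sigma(Z)=L$.

In the other cases we take
\[
P(\lambda)=(\lambda-\lambda_0)^7\,\Omega(t)\,(\lambda-Z),\qquad t=(\lambda-\lambda_0)^{-1},
\]
where $\lambda_0\in L\setminus\{p,q\}$, $\sigma(Z)=L$, and $\Omega$ is a polynomial of degree at most $6$ that is invertible for all $t\in\C$. Any such $P$ has spectrum $L$.

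Let $t_p,t_q\in\C$ correspond to $p,q$. We can prescribe arbitrary invertible values of $\Omega$ at $t_p\ne t_q$, or an invertible value and an arbitrary derivative at $t_p=t_q$. Indeed, on an infinite-dimensional Hilbert space every invertible operator is a product of six operators $1+N_j$ with $N_j^2=0$ \cite{FS}, and every operator is a sum of five operators of square zero \cite{PT}. So we may use $\Omega(t)=\Omega(t_p)\prod_j(1+\ell(t)N_j)$, where $\ell$ is affine, $\ell(t_p)=0$, and $\ell(t_q)=1$ or $\ell'=1$, respectively.

\medskip\noindent\emph{Step 3: the choice of $W$ and $Z$.}
Suppose that $p,q\notin L$. Then both are attained or neither is. This follows from \eqref{Sym} if they are conjugate, and from (B2) if they are distinct points of $\hat\R$. The kernels of $\Delta(p)$ and $\Delta(q)$ are thus equal, or they are orthogonal and infinite-dimensional. In either case they have a common closed complement. In the second case, take the graph of a unitary map between them together with the orthogonal complement of their sum. Let $W$ be an isomorphism of $H$ onto this complement. Then $P_\eta(p)$ and $P_\eta(q)$ are invertible. For any $Z$ with spectrum $L$, the pencil $\lambda-Z$ is invertible at $p$ and $q$, so we can choose $\Omega$ to satisfy the interpolation conditions.

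Suppose finally that $q\in L$ and $p\notin L$. Then $p,q\in\hat\R$, and $q$ is not attained. By (B1), $p$ is attained, and by (B2), $L$ contains a closed disc of some radius $\varrho>0$ around $q$. Let $W$ be a right inverse of $\Delta(p)$. Then $P_\eta(p)$ is invertible, while $P_\eta(q)$ is bounded below and has infinite-dimensional cokernel. Let $Z$ be the direct sum of $q+\varrho\mathsf s$ and a normal operator whose spectrum is $L$ without the open disc. Then $q-Z$ is also bounded below with infinite-dimensional cokernel. Two such operators differ by an invertible left factor, so we can again choose $\Omega$.

\medskip
The three cases of this section and Corollary \ref{CaseII} complete the proof of Theorem \ref{Main}.\qed

\section{Upper bounds and degenerate functions}
Our last theorem requires no nondegeneracy.

\begin{theorem}\label{Upper}
Let $f$ be neither intrinsic nor constant. If $f=r+ha$ near $K$, where $r\in\R$, $a\in\H$ and $h$ is intrinsic without zeros on $K$, then
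\[
\bigcup_{\sigma_{SX}(T)=K}\sigma_S(f(T))=\H\setminus\{r\}.
\]
In all other cases this union is $\H$.
\end{theorem}
\begin{proof}
If $f=r+ha$ as stated, then $f(T)-r=h(T)a$ is invertible. Such an $r$ is unique, since $f$ is neither intrinsic nor constant. Now fix $\lambda\in\C$ and put $G=G_\lambda$.

Assume first that $G$ is not of the form $hb$ with $b\in\M$ and $h$ invertible in $\hol(K)$. We claim that there is a polynomial $\omega\neq 0$ such that, for $A=\hol(K)/(\omega)$, no nonzero $b\in\M$ lies in $AG$. If $G(w)=0$ for some $w\in K$, take $\omega=z-w$. Otherwise write $1=\sum k_{ij}G_{ij}$ with $k_{ij}\in\hol(K)$. Then $b\in AG$ means that $b=(\sum k_{ij}b_{ij})G$ modulo $\omega$. These subspaces of $\M$ form a downward directed family. Its smallest member consists of the $b$ for which the equation holds in $\hol(K)\otimes\M$, and by assumption this forces $b=0$.

Let $E=(A\otimes\M)/AG\oplus\hil$, and let $R$ be the direct sum of multiplication by $z$ and a diagonal operator with spectrum $K$. The natural map $\M\to(A\otimes\M)/AG$ is injective, so it extends to an isomorphism $\iota:\M\oplus(\C^2\otimes\hil)\to E$. The operator $\iota\cdot G$ annihilates $1\in\M$. By Lemma \ref{Reduce}, $[\lambda]$ lies in the union.

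Now let $F=\lambda+hb$ with $h$ invertible. The matrix $b$ is not scalar, since $f$ is not intrinsic. By \eqref{Sym} we also have $F=\bar\lambda+h'b'$ for some $h'\in\hol(K)$ and $b'\in\M$. If $\lambda\notin\R$, then $hb-h'b'$ is a nonzero scalar constant. So $b$ and $b'$ are linearly independent and $h$ is constant, which is excluded. Hence $\lambda\in\R$. The four intrinsic components of $f-\lambda$ are complex multiples of $h$, and so they are real multiples of one of them. Thus $f$ has the exceptional form with $r=\lambda$.
\end{proof}

\begin{corollary}
The set $\sigma_S(f(T))$ is the same for all $T$ with $\sigma_{SX}(T)=K$ if and only if $f$ is intrinsic or constant. For all other $f$, these sets are not even uniformly bounded.
\end{corollary}

\begin{example}
Theorem \ref{Main} fails if both (i) and (ii) are dropped. Let $U$ have two components, and let $f$ equal $I$ on one and $-I$ on the other. Then $f(T)=JI$, where $J$ is the difference of two complementary spectral projections of $T$. Since $J^2=1$,
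\[
f(T)^{-1}=-IJ=-Jf(T)J.
\]
So $\sigma_S(f(T))$ is invariant under $s\mapsto-s^{-1}$. The sphere $L=2\Sp$ satisfies (A) and (B), because $N_f$ is empty and neither $L$ nor $f(K)$ contains a real point. It is not invariant under this map, and so it is not the $S$-spectrum of any $f(T)$.
\end{example}

\end{document}
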